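\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\Uq}[1]{U_q(\widehat{\mathfrak{gl}}_{#1})}
\newcommand{\f}{\mathsf f}
\newcommand{\g}{\mathsf g}
\newcommand{\gl}{\mathsf g^{(l)}}
\newcommand{\gr}{\mathsf g^{(r)}}
\newcommand{\K}{\mathsf K}
\newcommand{\Kl}{\mathsf K^{(l)}}
\newcommand{\Kr}{\mathsf K^{(r)}}
\newcommand{\R}{\mathrm R}
\newcommand{\E}{\mathrm E}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\bt}{\bar t}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\bx}{\bar x}
\newcommand{\br}{\bar r}
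\newcommand{\rvac}{|0\rangle}
\newcommand{\lvac}{\langle0|}
\newcommand{\prect}{\prec^t}
\newcommand{\prodr}{\mathop{\overrightarrow{\prod}}\limits}
\newcommand{\prodl}{\mathop{\overleftarrow{\prod}}\limits}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\so}{\mathrm I}
\newcommand{\st}{\mathrm{II}}

\begin{document}

\begin{center}
{\LARGE\bf Bethe vectors of $\Uq{N}$ integrable models\\[2mm] from normal ordering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the formulas of Pakuliak, Ragoucy and Slavnov that express the right and left off-shell Bethe vectors of $\Uq{N}$ as sums over partitions, and of the morphism relations between these formulas. The Bethe vector is identified with one coefficient of a product in the Zamolodchikov--Faddeev algebra. The sum over partitions appears when this product is normally ordered.
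\end{abstract}

\section{Introduction}

Off-shell Bethe vectors (BV) of higher rank models were introduced by the recursion of the nested algebraic Bethe ansatz \cite{KR}. The trace formula of \cite{VT} defines them in closed form, through a product of monodromy matrices and $\R$-matrices. For applications this product has to be expanded in the entries of the monodromy matrix.

For $\Uq{N}$ such expansions were given by Pakuliak, Ragoucy and Slavnov \cite{PRS}, following the $\mathfrak{gl}_3$ case \cite{BPRS}. They introduced four sums $\cB,\widehat\cB,\cC,\widehat\cC$ over partitions of the Bethe parameters. Their main result (Propositions 3.1, 5.1 and the off-shell part of Proposition 5.2 in \cite{PRS}) consists of three statements.
\begin{itemize}
\item[(a)] On any right vacuum, $\cB$ and $\widehat\cB$ both produce the off-shell BV. On any left vacuum, $\cC$ and $\widehat\cC$ both produce the dual BV.
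\item[(b)] As operators, $\cB$ and $\widehat\cB$ are equal to the sums over permutations found in \cite{KP,OPS}.
\item[(c)] As operators, the four sums are related by an isomorphism and an anti-isomorphism that invert $q$.
\end{itemize}
Statements (b) and (c) are rearrangements of explicit sums, and the difficulty lies in (a). In \cite{PRS} it is deduced from (b), (c) and Theorem 2 of \cite{OPS}. That theorem requires two current realizations of $\Uq{N}$, the commutation relations of composed currents, and the calculation of their projections onto intersections of Borel subalgebras.

Expansions that avoid currents were obtained for tensor products of evaluation modules in \cite{TV}, and for evaluation modules of the Yangian in \cite{KT}. They use recursions in the rank together with the coproduct. The recent papers \cite{LPR1,LPR2} treat rational models through the action of monodromy entries and through projections. In \cite{GMS} the formulas of \cite{PRS} are applied to Gelfand--Tsetlin bases.

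The aim of this paper is to prove (a)--(c) using only the $RTT$ relation, unitarity and the Yang--Baxter equation. We observe that the trace formula is one coefficient of a product in the Zamolodchikov--Faddeev (ZF) algebra. This coefficient is found by sorting a word with a two-term exchange rule, and the partitions record the choices made during the sorting. No currents, coproducts or nested monodromy matrices are needed.

Most of the tools are known. The ZF algebra is from \cite{ZZ,F}, and the substitution $z\mapsto Tz$ is the coaction on a quantum vector space of \cite{FRT}. Lemma~\ref{coef} is a form of the triangularity behind factorizing twists \cite{MS}, which were applied in the quantum space of a spin chain to resolve the nesting in \cite{ABFR}. Lemmas~\ref{exch} and~\ref{vac} are standard in the algebraic Bethe ansatz, and multiple commutation relations close to \eqref{block} appear in \cite{BPRS,GMS}. The morphisms and the arguments for (b) and (c) are those of \cite{PRS}, in condensed form. What we believe to be new is the proof of (a).

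Section~\ref{sZF} describes the BV in terms of the ZF algebra. In Section~\ref{sPart} we derive the first sum over partitions and prove (b). Section~\ref{sMor} introduces the morphisms. In Section~\ref{sDual} we prove (c) and complete the proof of (a).

\subsection{Notations}

Let $q\ne0,\pm1$ be a complex number, and set
\[
\f(u,v)=\frac{qu-q^{-1}v}{u-v},\quad \g(u,v)=\frac{q-q^{-1}}{u-v},\quad
\gl(u,v)=u\,\g(u,v),\quad \gr(u,v)=v\,\g(u,v).
\]
The dependence on $q$ is shown by a subscript when needed. We have
\begin{equation}\label{fsym}
\f_{q^{-1}}(v,u)=\f_{q^{-1}}(u^{-1},v^{-1})=\f_q(u,v),\qquad
\gl_{q^{-1}}(v,u)=\gl_{q^{-1}}(u^{-1},v^{-1})=\gr_q(u,v).
\end{equation}
The trigonometric $\R$-matrix is
\begin{equation}\label{R}
\begin{split}
\R(u,v)={}&\f(u,v)\sum_a\E_{aa}\otimes\E_{aa}+\sum_{a\ne b}\E_{aa}\otimes\E_{bb}\\
&+\sum_{a<b}\bigl(\gl(u,v)\,\E_{ab}\otimes\E_{ba}+\gr(u,v)\,\E_{ba}\otimes\E_{ab}\bigr),
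\end{split}
\end{equation}
where $\E_{ab}$ are the $N\times N$ matrix units. It satisfies the Yang--Baxter equation and the unitarity relation $\R^{(12)}(u,v)\R^{(21)}(v,u)=\f(u,v)\f(v,u)$. Superscripts in parentheses label copies of $\mathbb C^N$.

Let $\cA_q$ be the algebra generated by the entries $T_{ab}(u)$ of a monodromy matrix, with the relation
\begin{equation}\label{RTT}
\R^{(12)}(u,v)\,T^{(1)}(u)\,T^{(2)}(v)=T^{(2)}(v)\,T^{(1)}(u)\,\R^{(12)}(u,v).
\end{equation}
No other property of $T$ is used, so the results hold for the Borel subalgebra of $\Uq{N}$ and for any model built on it. A right vacuum $\rvac$ and a left vacuum $\lvac$ are vectors of a left and a right module, respectively, such that
\begin{equation}\label{vacua}
T_{ab}(u)\rvac=\delta_{ab}\lambda_b(u)\rvac,\qquad
\lvac T_{ba}(u)=\delta_{ab}\lambda_b(u)\lvac,\qquad a\ge b.
\end{equation}

The Bethe parameters are $\bt=(\bt^1,\dots,\bt^{N-1})$, where $\bt^k=(t^k_1,\dots,t^k_{n_k})$ lists the parameters of type $k$. We put $\bt^0=\bt^N=\varnothing$. The parameters are independent variables, and scalars are rational functions of them. The resulting identities can be specialized wherever they are regular. A set in the argument of $\f$, of $\lambda_a$ or of a commuting family such as $T_{ab}$ stands for the product over this set. Empty products equal $1$. In $\overrightarrow\prod$ the index increases from left to right, and in $\overleftarrow\prod$ it decreases.

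\section{BV from the Zamolodchikov--Faddeev algebra}\label{sZF}

We first recall the trace formula \cite{VT}, in the normalization of \cite[Section 2.3]{OPS}. List all Bethe parameters as $t_1,\dots,t_n$ with weakly increasing types. Let $I$ be the sequence of these types, and let $I+1$ be obtained by adding $1$ to each of its terms. Put $T^{(i)}=T^{(i)}(t_i)$ and
\[
S^{(ij)}=\frac{\R^{(ij)}(t_i,t_j)}{\f(t_i,t_j)},\qquad
\bS=\prodl_{j}\ \prodl_{i<j}S^{(ji)},\qquad F=\prod_{k<k'}\f(\bt^{k'},\bt^k).
\]
The off-shell BV is $\mathbb B(\bt)=\cM(\bt)\rvac$, where $\cM$ is the matrix entry
\begin{equation}\label{trace}
\cM(\bt)=F\,\bigl(T^{(1)}\cdots T^{(n)}\,\bS\bigr)_{I,\,I+1}
=F\,\bigl(\bS\,T^{(n)}\cdots T^{(1)}\bigr)_{I,\,I+1}.
\end{equation}
The two expressions agree by \eqref{RTT}.

\subsection{Normal ordering}

Introduce letters $z_a(u)$, where $u$ is a Bethe parameter and $a\in\{1,\dots,N\}$ is called the color. Let $z^{(i)}$ be the column with entries $z_a(t_i)$, placed in the $i$th copy of $\mathbb C^N$. The ZF algebra is defined by
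\begin{equation}\label{ZF}
z^{(i)}z^{(j)}=S^{(ji)}z^{(j)}z^{(i)},\qquad i\ne j.
\end{equation}
In particular,
\begin{equation}\label{reverse}
z^{(1)}\cdots z^{(n)}=\bS\,z^{(n)}\cdots z^{(1)}.
\end{equation}
For a set $\bu$ of $m$ parameters, let $Z(\bu)$ be the span of the words of length $m$ in which each element of $\bu$ occurs once. Relation \eqref{ZF} identifies the spaces of words attached to two orderings of $\bu$ that differ by an adjacent transposition. By unitarity and the Yang--Baxter equation, these identifications obey the Coxeter relations of the symmetric group. Hence the $N^m$ words with any one fixed ordering of the parameters form a basis of $Z(\bu)$.

The components of \eqref{ZF} show that letters of the same color commute, and that
\begin{equation}\label{rule}
z_b(x)z_a(v)=\f(x,v)\,z_a(v)z_b(x)+\gl(v,x)\,z_a(x)z_b(v),\qquad a<b.
\end{equation}
This rule sorts every word into a combination of \emph{normal words} $z_1(\bu_1)\cdots z_N(\bu_N)$, where $\bu=\bu_1\sqcup\dots\sqcup\bu_N$. There are $N^m$ normal words, so they too form a basis of $Z(\bu)$. We write $[\zeta]P$ for the coefficient of the normal word $\zeta$ in $P$.

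\begin{lem}\label{coef}
Let $\zeta=z_1(\bu_1)\cdots z_N(\bu_N)$, and let $\zeta^{\rm op}$ be this word written backwards. If a word $w$ has the same sequence of parameters as $\zeta^{\rm op}$, then
\[
[\zeta]\,w=\begin{cases}\prod_{a<b}\f(\bu_b,\bu_a),& w=\zeta^{\rm op},\\ 0,&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Sorting preserves the multiset of colors, so we may assume that it is the same for $w$ and $\zeta$. Put $D=\sum_{a<b}\#\bu_a\,\#\bu_b$. Each use of \eqref{rule} removes one inversion from the sequence of colors. Thus $w$ is sorted in at most $D$ steps, and in exactly $D$ steps only if $w=\zeta^{\rm op}$. To reach $\zeta$, all $D$ pairs of parameters lying in different subsets must be transposed. The first term of \eqref{rule} transposes one pair and the second transposes none. So $w=\zeta^{\rm op}$, and the first term is taken at every step.
\end{proof}

\begin{lem}\label{exch}
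For $c>k$,
\[
z_c(x)z_k(\bw)=\f(x,\bw)\,z_k(\bw)z_c(x)
+\sum_{v\in\bw}\gl(v,x)\,\f(v,\bw\setminus v)\,z_k(x)z_k(\bw\setminus v)z_c(v).
\]
\end{lem}

\begin{proof}
Move the color $c$ to the right by \eqref{rule}. It keeps the parameter $x$ only if the first term is always taken. To find the coefficient of the normal word ending in $z_c(v)$, put $z_k(v)$ first in the commuting product $z_k(\bw)$. Then the second term must be taken at the first step, and the first term at all later steps.
\end{proof}

\subsection{The trace formula as a coefficient}

Let the letters commute with $\cA_q$, and set $y_a(u)=\sum_bT_{ab}(u)z_b(u)$. By \eqref{RTT},
\[
y^{(i)}y^{(j)}=T^{(i)}T^{(j)}S^{(ji)}z^{(j)}z^{(i)}=S^{(ji)}y^{(j)}y^{(i)}.
\]
In particular, $y_k(u)$ and $y_k(v)$ commute. Define
\[
Y=y_1(\bt^1)\,y_2(\bt^2)\cdots y_{N-1}(\bt^{N-1}),\qquad
\zeta_0=z_2(\bt^1)\,z_3(\bt^2)\cdots z_N(\bt^{N-1}).
\]

\begin{lem}\label{key}
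We have $\cM(\bt)=[\zeta_0]\,Y$. Moreover,
\begin{equation}\label{row}
y_k(\bu)=\sum_{\bu=\bu_1\sqcup\dots\sqcup\bu_N}\ \prod_{a<b}\f(\bu_b,\bu_a)\;
T_{kN}(\bu_N)\cdots T_{k1}(\bu_1)\;z_1(\bu_1)\cdots z_N(\bu_N).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{reverse}, $Y$ is the component $I$ of $T^{(1)}\cdots T^{(n)}\,\bS\,z^{(n)}\cdots z^{(1)}$. Lemma~\ref{coef} selects the column $I+1$ and supplies the factor $F$. To find the coefficient of a normal word $\zeta$ in $y_k(\bu)$, arrange the commuting factors $y_k(u)$ in the order of the parameters of $\zeta^{\rm op}$, and apply Lemma~\ref{coef} again.
\end{proof}

It follows that $\cM$ is symmetric in the parameters of each type. We also need one property of the vacuum.

\begin{lem}\label{vac}
Let $\Phi$ be obtained from $\rvac$ by applying entries $T_{cd}(v)$ with $c,d>b$. Then $T_{ab}(u)\Phi=\delta_{ab}\lambda_b(u)\Phi$ for all $a\ge b$.
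\end{lem}

\begin{proof}
We use induction on the number of entries, starting from \eqref{vacua}. Relation \eqref{RTT} gives
\[
T_{ab}(u)T_{cd}(v)=\sum_{e,h}\R(v,u)_{ca,eh}\,T_{ed}(v)T_{hb}(u)-\gl(v,u)\,T_{ad}(u)T_{cb}(v),
\]
where $\{e,h\}=\{a,c\}$. Apply this to a vector for which the claim holds. The only term that can survive has $h=a=b$ and $e=c$, and its $\R$-matrix entry is $1$.
\end{proof}

\section{Sums over partitions}\label{sPart}

For two lists $\bv,\bx$ of length $m$, the Izergin determinant \cite{I} is
\[
\K(\bv|\bx)=\frac{\prod_{i,j}(qv_i-q^{-1}x_j)}{\prod_{i<j}(v_i-v_j)(x_j-x_i)}\,
\det\left[\frac{q-q^{-1}}{(v_i-x_j)(qv_i-q^{-1}x_j)}\right].
\]
It is symmetric in each list. Put $\Kl=\K\prod_iv_i$ and $\Kr=\K\prod_ix_i$. Substitution in the determinant gives
\begin{equation}\label{Ksym}
\Kl_{q^{-1}}(\bx|\bv)=\Kl_{q^{-1}}(\bv^{-1}|\bx^{-1})=\Kr_q(\bv|\bx).
\end{equation}
Set $\Delta(\bv)=\prod_{i<j}\f(v_j,v_i)$ and
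\[
\kappa(\bv|\bx)=\Delta(\bv)\prod_i\gl(v_i,x_i)\prod_{i<j}\f(v_i,x_j),\qquad
\hat\kappa(\bv|\bx)=\Delta(\bx)\prod_i\gr(v_i,x_i)\prod_{i<j}\f(v_i,x_j).
\]
Let $\Sym_{\bv}$ denote the sum over all orderings of $\bv$. The next identities are known and are also used in \cite{PRS}. We include a proof.

\begin{lem}\label{ize}
$\Sym_{\bv}\kappa(\bv|\bx)=\Kl(\bv|\bx)$ and $\Sym_{\bx}\hat\kappa(\bv|\bx)=\Kr(\bv|\bx)$.
\end{lem}

\begin{proof}
Group the orderings of $\bv$ by their last element. By induction on $m$, the first identity reduces to
\[
\K(\bv|\bx)=\sum_{v\in\bv}\g(v,x_m)\,\f(v,\bv\setminus v)\,\f(\bv\setminus v,x_m)\,\K(\bv\setminus v\,|\,\bx\setminus x_m).
\]
After multiplication by $\prod_i(v_i-x_m)$, both sides are polynomials in $x_m$ of degree less than $m$. It is therefore enough to compare them at the $m$ points $x_m=q^2v$, $v\in\bv$. There both sides equal $\g(v,q^2v)\K(\bv\setminus v|\bx\setminus x_m)$. Indeed, on the left only the singular entry of the determinant contributes, and on the right we use $\f(v,q^2v)=0$ and $\f(v,v')\f(v',q^2v)=1$.

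By \eqref{fsym}, $\hat\kappa_q(\bv|\bx)$ is $\kappa_{q^{-1}}(\bx|\bv)$ with both lists reversed. So the second identity follows from the first and \eqref{Ksym}.
\end{proof}

\subsection{Partitions and their weights}

The letters $\alpha,\beta$ denote pairs $(i,j)$ with $1\le i\le j\le N-1$. We use two lexicographic orders on pairs: $\prec$ compares $i$ first and then $j$, while $\prect$ compares $j$ first and then $i$. A \emph{partition} of $\bt$ is a family of decompositions
\[
\bt^k=\bigsqcup_{i\le k\le j}\bt^k_{ij},\qquad k=1,\dots,N-1,
\]
such that $d_{ij}=\#\bt^k_{ij}$ is the same for all $k\in[i,j]$. For $k\notin[i,j]$ we put $\bt^k_{ij}=\varnothing$. For either order $<$ and for $\epsilon\in\{l,r\}$, the weight of a partition is
\begin{equation}\label{W}
W^{(\epsilon)}_{<}=\prod_{k=1}^{N-1}\Biggl(\ \prod_{\alpha<\beta}\f(\bt^k_\beta,\bt^k_\alpha)\,\f(\bt^k_\alpha,\bt^{k-1}_\beta)
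\prod_{i<k\le j}\K^{(\epsilon)}(\bt^k_{ij}|\bt^{k-1}_{ij})\Biggr).
\end{equation}
We also attach to it the monomials
\begin{align*}
X&=\Bigl(\prodr_{i}\ \prodl_{j\ge i}T_{i,j+1}(\bt^i_{ij})\Bigr)\ \prodr_k\ \prod_{i<k\le j}T_{kk}(\bt^k_{ij}),\\
\widehat X&=\Bigl(\prodl_{j}\ \prodr_{i\le j}T_{i,j+1}(\bt^j_{ij})\Bigr)\ \prodl_k\ \prod_{i\le k<j}T_{k+1,k+1}(\bt^k_{ij}).
\end{align*}
The order of the diagonal entries, which is left open in \cite{PRS}, has no effect on the vacuum. The two right pre-BV of \cite{PRS} are
\begin{equation}\label{B}
\cB(\bt)=\sum_{\rm part}W^{(l)}_{\prec}\,X,\qquad
\widehat\cB(\bt)=\sum_{\rm part}W^{(r)}_{\prect}\,\widehat X.
\end{equation}

\begin{prop}\label{main}
For every right vacuum, $\mathbb B(\bt)=\cB(\bt)\rvac$.
\end{prop}

\begin{proof}
By Lemma~\ref{key} we have to compute $[\zeta_0]\,Y\rvac$. The case $N=3$ is written out in Section~\ref{sEx}.

\medskip\noindent{\bf 1.} Expand the factors $y_k(\bt^k)$ of $Y\rvac$ by \eqref{row}, from right to left. When we come to $y_k$, all entries already applied to $\rvac$ have both indices greater than $k$. By Lemma~\ref{vac}, the terms with $\bu_a\ne\varnothing$ for some $a<k$ vanish, and $T_{kk}(\bu_k)$ acts as $\lambda_k(\bu_k)$. The remaining entries have indices at least $k$, so the argument continues with $y_{k-1}$. Rename $\bu_k=\br^k$ and $\bu_{j+1}=\bt^k_{kj}$ for $j\ge k$. Then $Y\rvac$ is the sum, over these subsets, of the vector
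\begin{equation}\label{vector}
\prod_k\Bigl(\lambda_k(\br^k)\prod_{j\ge k}\f(\bt^k_{kj},\br^k)\prod_{k\le j'<j}\f(\bt^k_{kj},\bt^k_{kj'})\Bigr)\
\prodr_{i}\ \prodl_{j\ge i}T_{i,j+1}(\bt^i_{ij})\,\rvac
\end{equation}
multiplied by the word
\begin{equation}\label{word}
\prodr_k\Bigl(z_k(\br^k)\prodr_{j\ge k}z_{j+1}(\bt^k_{kj})\Bigr).
\end{equation}
Since $\zeta_0$ has no letter of color $1$, we may take $\br^1=\varnothing$.

\medskip\noindent{\bf 2.} For $c>k$ we have
\begin{equation}\label{block}
z_c(\bx)z_k(\bw)=\sum_{\substack{\bv\subset\bw\\ \#\bv=\#\bx}}\Kl(\bv|\bx)\,\f(\bv,\bw\setminus\bv)\;z_k(\bx)z_k(\bw\setminus\bv)z_c(\bv)+\cdots,
\end{equation}
where the dots stand for normal words in which some element of $\bx$ has color $c$. Indeed, apply Lemma~\ref{exch} to $x_m,\dots,x_1$ in turn. Outside the dots, each $x_i$ enters the block of color $k$ and some $v_i\in\bw$ leaves it. The product of the coefficients is $\kappa(\bv|\bx)\f(\bv,\bw\setminus\bv)$, and Lemma~\ref{ize} sums it over the orderings of $\bv$.

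\medskip\noindent{\bf 3.} We sort \eqref{word} one color at a time, for $k=2,\dots,N-1$. Stage $k$ will define the subsets $\bt^k_{ij}$ with $i<k$. Let $P_k$ denote the product of $z_{j+1}(\bt^k_{ij})$ over the pairs with $i\le k\le j$, in the order $\prec$. We claim that before stage $k$ the words that can contribute to $[\zeta_0]$ have the form
\begin{equation}\label{stage}
z_2(\bt^1)\cdots z_{k-1}(\bt^{k-2})\;P_{k-1}\;z_k(\br^k)\;Q_k .
\end{equation}
Here $Q_k$ is the part of \eqref{word} that follows $z_k(\br^k)$, so all its colors exceed $k$. For $k=2$ this is \eqref{word} itself.

Move the block of color $k$, initially $z_k(\br^k)$, to the left through $P_{k-1}$. A factor with $j=k-1$ has color $k$ and joins the block. At a factor $\alpha=(i,j)$ with $j\ge k$ use \eqref{block}, and call $\bt^k_\alpha$ the subset $\bv$ left behind. It has the same cardinality as $\bt^{k-1}_\alpha$.

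Once the block has passed $P_{k-1}$, further sorting affects only the letters to its right. So a term can contribute only if the block ends as $z_k(\bt^{k-1})$. A parameter that is left behind never returns to the block. Hence the dots in \eqref{block} can be dropped, and the block ends as required exactly when the subsets $\bt^k_{ij}$ with $i<k\le j$ partition $\br^k$. At the factor $\alpha$ we then have
\[
\bw\setminus\bv=\bigcup_{\beta\prec\alpha}\bt^k_\beta\ \cup\ \bigcup_{\beta\succ\alpha}\bt^{k-1}_\beta .
\]
The first union consists of the parameters that have yet to leave, and the second of those that have already entered. The coefficient produced at $\alpha$ is therefore
\begin{equation}\label{factor}
\Kl(\bt^k_\alpha|\bt^{k-1}_\alpha)\prod_{\beta\prec\alpha}\f(\bt^k_\alpha,\bt^k_\beta)\prod_{\beta\succ\alpha}\f(\bt^k_\alpha,\bt^{k-1}_\beta).
\end{equation}
The letters left behind, followed by the factors $z_{j+1}(\bt^k_{kj})$ at the start of $Q_k$, form $P_k$. This gives \eqref{stage} for the next stage. After the last stage the word is $\zeta_0$, because $P_{N-1}=z_N(\bt^{N-1})$.

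\medskip\noindent{\bf 4.} The contributing choices are thus the partitions of $\bt$, each occurring once. The functions $\f$ in \eqref{vector} are the two products of \eqref{factor} for $\alpha=(k,j)$, since $\bt^{k-1}_\beta=\varnothing$ for $\beta\succ(k,j)$. Together with the coefficients \eqref{factor} they make up $W^{(l)}_\prec$. The rest of \eqref{vector} is $X\rvac$.
\end{proof}

\subsection{Comparison with the sums over permutations}

This subsection proves (b), which is not needed for (a) or (c). Fix integers $d_{ij}\ge0$ with $\sum_{i\le k\le j}d_{ij}=n_k$ for all $k$. Cut each list $\bt^k$ into consecutive segments $\bt^k_{ij}$ of lengths $d_{ij}$, arranged in the order $\prec$ for \eqref{perm1} and in the order $\prect$ for \eqref{perm2}. For $v\in\bt^k_{ij}$ with $k>i$, let $v^-$ be the element at the same place in $\bt^{k-1}_{ij}$. The sums of \cite{KP,OPS} are
\begin{gather}
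\sum_{d}\Sym\Biggl(\frac{\prod_k\Delta(\bt^k)}{\prod_{i\le j}d_{ij}!\,\Delta(\bt^i_{ij})}
\prod_v\Bigl(\gl(v,v^-)\prod_{x\text{ after }v^-}\f(v,x)\Bigr)\,X\Biggr),\label{perm1}\\
\sum_{d}\Sym\Biggl(\frac{\prod_k\Delta(\bt^k)}{\prod_{i\le j}d_{ij}!\,\Delta(\bt^j_{ij})}
\prod_v\Bigl(\gr(v,v^-)\prod_{x\text{ before }v}\f(x,v^-)\Bigr)\,\widehat X\Biggr).\label{perm2}
\end{gather}
Here $\Sym$ sums over the orderings of all the lists $\bt^k$, and $v$ runs over the parameters for which $v^-$ is defined. The words ``after'' and ``before'' refer to the whole list of the corresponding type.\footnote{These are the two pre-BV of \cite[Section 2]{PRS}, with $d_{ij}=m^i_j-m^i_{j+1}$ and $d_{ij}=s^j_i-s^j_{i-1}$ respectively. In the second one, the lower limit $s^j_j$ of the diagonal product should be read as $s^j_j+1$.}

\begin{prop}\label{perm}
In $\cA_q$ the sums \eqref{perm1} and \eqref{perm2} equal $\cB(\bt)$ and $\widehat\cB(\bt)$.
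\end{prop}

\begin{proof}
The operation $\sum_d\Sym$ is a sum over partitions followed by a sum over the orderings of each subset. In \eqref{perm1}, the functions $\f$ that join two different pairs are those displayed in \eqref{W}. Neither they nor $X$ depend on the orderings. The factors belonging to a single pair $\alpha=(i,j)$ are
\[
\frac1{d_\alpha!}\prod_{k=i+1}^{j}\kappa(\bt^k_\alpha|\bt^{k-1}_\alpha).
\]
Sum over the orderings of $\bt^j_\alpha,\dots,\bt^{i+1}_\alpha$ in turn. By Lemma~\ref{ize}, each sum turns one $\kappa$ into $\Kl$, which is symmetric in the next subset. The last sum, over the orderings of $\bt^i_\alpha$, cancels $d_\alpha!$. In \eqref{perm2} the same product appears with $\hat\kappa$ in place of $\kappa$, and we sum in the order $\bt^i_\alpha,\dots,\bt^j_\alpha$.
\end{proof}

\section{Morphisms}\label{sMor}

A tilde marks objects defined with $q^{-1}$ in place of $q$. Put $a'=N+1-a$. Consider the transpositions $\theta:\E_{ab}\mapsto\E_{b'a'}$ and $\top:\E_{ab}\mapsto\E_{ba}$, applied in all copies of $\mathbb C^N$ at once. From \eqref{fsym} and \eqref{R},
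\begin{equation}\label{Rsym}
\R^\theta=\R,\qquad \tilde\R^{(12)}(u,v)=\R^{(21)}(v,u),\qquad \tilde\R(u^{-1},v^{-1})^{\top}=\R(u,v).
\end{equation}
Applying $\theta$ to the defining relation of $\cA_{q^{-1}}$ therefore gives \eqref{RTT} for $\tilde T^\theta$, with $1\leftrightarrow2$ and $u\leftrightarrow v$. Applying $\top$ to the same relation at $u^{-1},v^{-1}$ gives \eqref{RTT} for $\tilde T^{\top}(u^{-1})$, with the products of entries reversed. Hence
\[
\varphi\bigl(T_{ab}(u)\bigr)=\tilde T_{b'a'}(u),\qquad \psi\bigl(T_{ab}(u)\bigr)=\tilde T_{ba}(u^{-1})
\]
define a morphism $\varphi$ and an antimorphism $\psi$ from $\cA_q$ to $\cA_{q^{-1}}$. Both fix scalars, and their inverses are given by the same formulas. Write ${}^\omega\bt=(\bt^{N-1},\dots,\bt^1)$.

\begin{lem}\label{Msym}
$\varphi\bigl(\cM_q(\bt)\bigr)=\cM_{q^{-1}}({}^\omega\bt)$.
\end{lem}

\begin{proof}
The second expression in \eqref{trace} gives
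\[
\varphi(\cM)=F\,\Bigl(\bS\,\bigl(\tilde T^{(n)}\cdots\tilde T^{(1)}\bigr)^\theta\Bigr)_{I,\,I+1}
=F\,\bigl(\tilde T^{(n)}\cdots\tilde T^{(1)}\,\bS^\theta\bigr)_{(I+1)',\,I'}.
\]
By \eqref{Rsym}, $\bS^\theta$ is the product of the factors $S^{(ji)}=\tilde S^{(ij)}$ of $\bS$ in the opposite order. Performing the transpositions of \eqref{reverse} backwards, we get $\tilde z^{(n)}\cdots\tilde z^{(1)}=\bS^\theta\tilde z^{(1)}\cdots\tilde z^{(n)}$. Thus $\bS^\theta$ is the matrix $\tilde\bS$ of the list $t_n,\dots,t_1$. A parameter from $\bt^k$ now has row index $N-k$ and column index $N-k+1$. Finally $F_q(\bt)=F_{q^{-1}}({}^\omega\bt)$ by \eqref{fsym}. We have obtained the first expression in \eqref{trace} for $\cM_{q^{-1}}({}^\omega\bt)$, since the order of the parameters within a type is immaterial.
\end{proof}

\section{The second presentation and the dual BV}\label{sDual}

For a monomial $X$, let $X^\dagger$ be obtained by reversing the order of the factors and replacing each $T_{ab}(u)$ by $T_{ba}(u)$. The two left pre-BV of \cite{PRS} are
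\begin{equation}\label{C}
\cC(\bt)=\sum_{\rm part}W^{(r)}_{\prec}\,X^\dagger,\qquad
\widehat\cC(\bt)=\sum_{\rm part}W^{(l)}_{\prect}\,\widehat X^\dagger.
\end{equation}
The next two propositions are statements (c) and (a).

\begin{prop}\label{mor}
We have
\[
\varphi\bigl(\widehat\cB_q(\bt)\bigr)=\cB_{q^{-1}}({}^\omega\bt),\qquad
\psi\bigl(\cB_q(\bt)\bigr)=\cC_{q^{-1}}(\bt^{-1}),\qquad
\psi\bigl(\widehat\cB_q(\bt)\bigr)=\widehat\cC_{q^{-1}}(\bt^{-1}),
\]
where $\bt^{-1}$ consists of the inverses of all Bethe parameters.
\end{prop}

\begin{proof}
These identities hold term by term. For $\alpha=(i,j)$ put $\alpha^*=(N-j,N-i)$. The rule $({}^\omega\bt)^{N-k}_{\alpha^*}=\bt^k_\alpha$ is a bijection between the partitions of $\bt$ and those of ${}^\omega\bt$. Since $\varphi(T_{i,j+1})=\tilde T_{N-j,N-i+1}$ and $\varphi(T_{k+1,k+1})=\tilde T_{N-k,N-k}$, the map $\varphi$ sends $\widehat X$ to the monomial $X$ of the corresponding partition. Further, $\alpha\prect\beta$ is equivalent to $\beta^*\prec\alpha^*$. So the weight $W^{(l)}_\prec$ of that partition, taken at $q^{-1}$, consists of the factors
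\[
\f_{q^{-1}}(\bt^k_\alpha,\bt^k_\beta)\,\f_{q^{-1}}(\bt^{k-1}_\beta,\bt^k_\alpha)\quad(\alpha\prect\beta),\qquad
\Kl_{q^{-1}}(\bt^{k-1}_{ij}|\bt^k_{ij})\quad(i<k\le j).
\]
By \eqref{fsym} and \eqref{Ksym}, these are the factors of $W^{(r)}_{\prect}$.

The map $\psi$ sends $X$ and $\widehat X$ to $X^\dagger$ and $\widehat X^\dagger$ at the inverse parameters. By \eqref{fsym} and \eqref{Ksym}, inverting $q$ and all the parameters interchanges $W^{(l)}_<$ and $W^{(r)}_<$. This proves the other two identities.
\end{proof}

Define the dual BV by $\mathbb C(\bt)=\lvac\,\psi^{-1}\bigl(\cM_{q^{-1}}(\bt^{-1})\bigr)$.

\begin{prop}\label{all}
For all right and left vacua,
\[
\mathbb B(\bt)=\cB(\bt)\rvac=\widehat\cB(\bt)\rvac,\qquad
\mathbb C(\bt)=\lvac\,\cC(\bt)=\lvac\,\widehat\cC(\bt).
\]
\end{prop}

\begin{proof}
The first equality is Proposition~\ref{main}. Now let $\cA_{q^{-1}}$ act on the module of $\rvac$ through $\varphi^{-1}$. Then $\rvac$ is again a right vacuum, and we can apply Proposition~\ref{main} to it with the parameters ${}^\omega\bt$. By Lemma~\ref{Msym} and Proposition~\ref{mor}, the result reads $\cM(\bt)\rvac=\widehat\cB(\bt)\rvac$.

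Through $\psi^{-1}$, the right module containing $\lvac$ becomes a left $\cA_{q^{-1}}$-module. In it $\lvac$ is a right vacuum with eigenvalues $\lambda_a(u^{-1})$, and $\mathbb C(\bt)$ is the BV with parameters $\bt^{-1}$. The two formulas just proved apply to this BV. By Proposition~\ref{mor}, with $q$ and $q^{-1}$ interchanged, they are the formulas for $\mathbb C(\bt)$.
\end{proof}

This completes the proof of (a)--(c). As in \cite{PRS}, the last argument also carries the on-shell property over to the left vectors. Let $\cT(s)=\sum_aT_{aa}(s)$. The eigenvector theorem of the nested Bethe ansatz (\cite{KR}; for $\Uq{N}$ see \cite[Theorem 1 and its corollary]{FKPR}), which has not been used above, states the following. If the Bethe equations\footnote{This is their form in \cite{FKPR}. The additional sign $(-1)^{n_k-1}$ printed in \cite{PRS} should be omitted.}
\begin{equation}\label{BE}
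\frac{\lambda_k(v)}{\lambda_{k+1}(v)}=\frac{\f(v,\bt^k\setminus v)\,\f(\bt^{k+1},v)}{\f(\bt^k\setminus v,v)\,\f(v,\bt^{k-1})},
\qquad v\in\bt^k,\quad 1\le k\le N-1,
\end{equation}
hold, then $\cT(s)\mathbb B(\bt)=\tau(s)\mathbb B(\bt)$, where $\tau(s)=\sum_{k=1}^N\lambda_k(s)\,\f(s,\bt^{k-1})\,\f(\bt^k,s)$.

\begin{cor}
If \eqref{BE} holds, then $\mathbb C(\bt)\cT(s)=\tau(s)\mathbb C(\bt)$.
\end{cor}

\begin{proof}
Apply the quoted theorem to the $\cA_{q^{-1}}$-module containing $\lvac$. We have $\psi(\cT(s))=\tilde\cT(s^{-1})$. By \eqref{fsym}, the Bethe equations of this module at $\bt^{-1}$ are \eqref{BE}, and its eigenvalue at $s^{-1}$ is $\tau(s)$.
\end{proof}

\subsection{The case of $\Uq{3}$}\label{sEx}

Let $N=3$, $\bt^1=\bu$ and $\bt^2=\bv$. Up to words containing the color $1$, Step 1 of the proof of Proposition~\ref{main} gives
\begin{multline*}
y_1(\bu)y_2(\bv)\rvac=\sum\f(\bu_\so,\bu_\st)\f(\bv_\st,\bv_\so)\lambda_2(\bv_\so)\,
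T_{13}(\bu_\so)T_{12}(\bu_\st)T_{23}(\bv_\st)\rvac\\
\times z_2(\bu_\st)\,z_3(\bu_\so)\,z_2(\bv_\so)\,z_3(\bv_\st),
\end{multline*}
where $\bu=\bu_\so\sqcup\bu_\st$ and $\bv=\bv_\so\sqcup\bv_\st$. Only the two middle blocks of the word are out of order. By \eqref{block}, the coefficient of $z_2(\bu)z_3(\bv)$ in it is $\Kl(\bv_\so|\bu_\so)$ if $\#\bu_\so=\#\bv_\so$, and zero otherwise. Hence
\[
\mathbb B(\bu,\bv)=\sum_{\#\bu_\so=\#\bv_\so}\Kl(\bv_\so|\bu_\so)\f(\bu_\so,\bu_\st)\f(\bv_\st,\bv_\so)\lambda_2(\bv_\so)\,
T_{13}(\bu_\so)T_{12}(\bu_\st)T_{23}(\bv_\st)\rvac,
\]
in agreement with \cite[Section 5.1]{PRS}.

\section*{Conclusion}

The off-shell BV is the coefficient of $z_2(\bt^1)\cdots z_N(\bt^{N-1})$ in $y_1(\bt^1)\cdots y_{N-1}(\bt^{N-1})\rvac$, where $y=Tz$. Sorting with the rule \eqref{rule} gives the first sum over partitions, and the symmetries of the $\R$-matrix give the other three. The argument applies to any module with a vacuum. Combined with Proposition~\ref{perm}, it also shows without currents that both sums over permutations of \cite{KP,OPS} produce the vector defined by the trace formula.

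\end{document}
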